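\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}

\title{The maximal surface of the Aztec diamonds\\ via the arcsine law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the graphs of the origami maps of homogeneous Aztec diamonds converge to a space-like maximal surface in $\R^{2,1}$ whose conformal structure is that of the dimer fluctuations. The discrete maps are linear combinations of distribution functions of explicit random variables, and L\'evy's continuity theorem gives their limit. No dimer correlations, contour integrals or saddle points are used.
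\end{abstract}

\maketitle

\section{Introduction}

This note concerns uniformly random perfect matchings of the Aztec diamond $A_n$, the part of the square grid $(\Z+\frac12)^2$ on which $|p|+|q|\le n$. We identify $\R^2$ with $\C$, write $\D$ for the unit disc, and put
\[
\diamondsuit:=\{(x,y):|x|+|y|<1\},\qquad \D_\diamondsuit:=\{(x,y):x^2+y^2<\tfrac12\}.
\]
After rescaling by $n$, the matching is asymptotically frozen outside $\D_\diamondsuit$, see~\cite{JPS,CEP}. Inside this disc the height fluctuations converge to the Gaussian Free Field~\cite{BG,CJY} in the complex coordinate $\zeta\in\D$ defined by
\begin{equation}\label{eq:zeta}
x+iy\ =\ \sqrt2\,\zeta/(1+|\zeta|^2).
\end{equation}

Chelkak and Ramassamy~\cite{CR} found a geometric meaning of this coordinate in terms of \emph{t-embeddings} and \emph{origami maps}~\cite{KLRR,CLR1,CLR2}. They showed that the symmetric t-embeddings $\cT_n$ of Aztec diamonds and their origami maps $\cO_n$ solve a discrete wave equation. Assuming two limit statements about its solutions, they deduced that $(\cT_n,\cO_n)$ converges to a space-like maximal surface $\mathrm S_\diamondsuit$ in the Minkowski space $\R^{2,1}$, and that $\zeta$ parametrizes this surface conformally.

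Berggren, Nicoletti and Russkikh~\cite{BNR} made the convergence unconditional by expressing $\cT_n$ and $\cO_n$ through edge probabilities of the dimer model. The analytic work then lies in the asymptotics of these probabilities. Cohn, Elkies and Propp~\cite{CEP} obtained them by the saddle point method combined with bounds on exponential sums; one can also apply steepest descent to double contour integrals for the inverse Kasteleyn matrix~\cite{CJY,BNR}.

Our purpose is to prove the whole result, Theorem~\ref{thm:main} below, without such estimates. Both $\cT_n$ and $\cO_n$ are built from sums of the fundamental solution of the discrete wave equation along rays. The terms of these sums oscillate, which makes them hard to estimate one at a time. However, along each ray they form a \emph{probability distribution} with an elementary characteristic function. A sum is thus a value of a distribution function, and weak convergence is all that we need. The limit is the arcsine law. The same argument covers the liquid region, the frozen regions and the arctic circle.

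\begin{remark}\label{rem:credit}
Several ingredients are borrowed. The reduction to the wave equation (Sections~\ref{sub:graphs}--\ref{sub:wave}) and the description of $\mathrm S_\diamondsuit$ by harmonic measures are due to~\cite{CR}; we reprove what we use. That the fundamental solution is a normalized square of a Krawtchouk polynomial is recorded in~\cite[Section~1.3]{CEP}, on the basis of work of Gessel, Ionescu and Propp. The arcsine density appears in the heuristic computation of~\cite[Section~1.4]{CEP}. Our proof of positivity uses the description of Krawtchouk matrices as symmetric powers of a Hadamard matrix, see~\cite{FK}. The same squares, and their normalization along rays, occur in quantum optics~\cite{JC}. Arcsine limits for squares of discrete orthogonal polynomials are well known, see e.g.~\cite{Ledoux}. What we add is the direct route from the generating function to the limit of $(\cT_n,\cO_n)$, and a shorter treatment of the surface.
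\end{remark}

\begin{remark}
Apart from textbook facts, the only results we quote in the proof are the general rules of~\cite{KLRR} for local moves of t-embeddings, stated in Section~\ref{sub:moves}. Like~\cite{CR}, we do not discuss the assumptions \textsc{Lip} and \textsc{Exp-Fat} needed to rederive the Gaussian fluctuations from~\cite{CLR2}. They are not part of the theorem, and are verified in~\cite{BNR}.
\end{remark}

\section{T-embeddings of Aztec diamonds and the discrete wave equation}

\subsection{Reduced Aztec diamonds}\label{sub:graphs}
For $n\ge1$, the \emph{reduced Aztec diamond} $A'_{n+1}$ consists of $A_{n-1}$ and a surrounding $4$-cycle. The north-east vertex of this cycle is white and is joined to all vertices of $A_{n-1}$ with $p+q=n-1$; the other three are joined to the other three sides in the same way. Edges that meet the outer cycle have weight $2$ and the remaining ones have weight $1$. This graph is what is left of $A_{n+1}$ after contracting the boundary vertices of degree $2$ and merging parallel edges. Its inner faces are labeled by $(j,k)\in\Z^2$ with $|j|+|k|<n$. The \emph{augmented dual} graph has a vertex for each inner face, and a cycle of four outer vertices $v_E,v_N,v_W,v_S$, one across each outer edge. Its faces inherit the colors of the vertices of $A'_{n+1}$.

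One passes from $A'_{n+1}$ to $A'_{n+2}$ in three steps (cf.~\cite{Propp}).
\begin{enumerate}
\item Replace each edge of weight $2$ by two parallel edges of weight $1$. The new faces get the labels $(j,k)$ with $|j|+|k|=n$. Thus $(n,0)$ separates $(n-1,0)$ from $v_E$, the face $(j,k)$ with $j,k\ge1$ separates $(j-1,k)$ from $(j,k-1)$, and symmetrically. Each old face $(j,k)$ is now a quadrilateral with unit weights and with neighbors $(j\pm1,k)$, $(j,k\pm1)$.
\item Apply \emph{urban renewal} to each old face with $j+k+n$ odd: erase its four edges, draw inside it a square with weights $\frac12$, and join the new corners to the old ones by edges of weight~$1$.
\item Every vertex of $A_{n-1}$ lay on two renewed faces and now has degree $2$. Contract these vertices, which glues the new squares into a copy of $A_n$, and double all weights.
\end{enumerate}

\subsection{T-embeddings and origami maps under local moves}\label{sub:moves}
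A \emph{t-embedding} is an embedding of the augmented dual into $\C$, with straight edges and convex faces, which has two properties. The black angles at each inner vertex add up to $\pi$, and the edge lengths have the same alternating product around this vertex as the dimer weights. For a quadrilateral face with equal weights, drawn at $u$ and with neighbors drawn at $u_1,u_2,u_3,u_4$ in cyclic order, these conditions give
\begin{equation}\label{eq:quadratic}
(u-u_1)(u-u_3)+(u-u_2)(u-u_4)\ =\ 0.
\end{equation}
By~\cite[Sections~3.3 and~5]{KLRR}, the moves of Section~\ref{sub:graphs} transform t-embeddings into t-embeddings as follows (a vertex of degree $2$ is drawn as a face collapsed to a segment).
\begin{itemize}
\item Splitting an edge into two of equal weight inserts the midpoint of the dual edge. Contracting a vertex of degree $2$ moves no dual vertex.
\item Urban renewal replaces $u$ by the second root $\widetilde u$ of the quadratic equation~\eqref{eq:quadratic}. The four triangles $uu_mu_{m+1}$ are replaced by the triangles $\widetilde uu_mu_{m+1}$ with the opposite colors, and nothing changes outside the quadrilateral $u_1u_2u_3u_4$.
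\end{itemize}
Place $v_E,v_N,v_W,v_S$ at $1,i,-1,-i$. For $A'_2$, equation~\eqref{eq:quadratic} forces $\cT_1(0,0)=0$. The moves then produce the \emph{symmetric t-embedding} $\cT_n$ of $A'_{n+1}$ for each $n$; its faces tile $\overline\diamondsuit$.

The \emph{origami map} $\cO_n:\overline\diamondsuit\to\C$ folds the square along the edges of $\cT_n$. More precisely, it is the continuous map that is the identity on the face adjacent to the side $[1,i]$, a direct isometry on each white face, and an opposite isometry on each black face. In particular, it is $1$-Lipschitz. We abbreviate $\cO_n(\cT_n(j,k))$ to $\cO_n(j,k)$. Since $\cO_1(x+iy)=|x|+i|y|$ and the moves change nothing near $\partial\diamondsuit$, each $\cO_n$ sends $1,i,-1,-i$ to $1,i,1,i$.

The values of the origami map obey the same update rules as the t-embedding. This is clear for midpoints and contractions. An urban renewal leaves the folding outside $u_1u_2u_3u_4$ intact, and hence preserves the images $o_m$ of the points $u_m$. Let $o$ be the image of $u$ before the move and $\widetilde o$ that of $\widetilde u$ after it. Equation~\eqref{eq:quadratic} reads $\frac{u_2-u}{u_1-u}\cdot\frac{u_4-u}{u_3-u}=-1$. The two factors come from corners of the same color, so folding preserves both or conjugates both. Therefore $o$, and likewise $\widetilde o$, solves~\eqref{eq:quadratic} with $o_m$ in place of $u_m$. Moreover $o\ne\widetilde o$, because the change of color gives the triangles $oo_1o_2$ and $\widetilde oo_1o_2$ opposite orientations. Summing the two roots, we get
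\begin{equation}\label{eq:vieta}
u+\widetilde u=\tfrac12(u_1+u_2+u_3+u_4),\qquad o+\widetilde o=\tfrac12(o_1+o_2+o_3+o_4).
\end{equation}

\subsection{$\cT_n$ and $\cO_n$ as sums along rays}\label{sub:wave}
For a function $f$ on $\Z^2\times\Z_{\ge0}$ and $n\ge1$, set
\begin{align*}
\square f(j,k,n)\ :=\ &f(j,k,n+1)+f(j,k,n-1)\\
&-\tfrac12\big(f(j+1,k,n)+f(j-1,k,n)+f(j,k+1,n)+f(j,k-1,n)\big).
\end{align*}
The \emph{fundamental solution} $f_0$ is defined by $\square f_0=0$, $f_0(\cdot,\cdot,0)=0$ and $f_0(\cdot,\cdot,1)=\mathbf 1_{(0,0)}$. It has the symmetries of the square grid and is supported on
\[
\Lambda:=\{(j,k,n):\ |j|+|k|<n,\ \ j+k+n\text{ is odd}\}.
\]
Let
\begin{equation}\label{eq:fE}
f_E(j,k,n)\ :=\ \frac12\sum_{s=1}^{n-1}f_0(j-s,k,n-s),
\end{equation}
and let $f_N,f_W,f_S$ be obtained from $f_E$ by rotating the $(j,k)$-plane through $\frac\pi2,\pi,\frac{3\pi}2$.

\begin{proposition}\label{prop:wave}
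On $\Lambda$ one has
\[
\cT_n=f_E+if_N-f_W-if_S,\qquad \cO_n=f_E+if_N+f_W+if_S.
\]
If $|j|+|k|<n$ and $j+k+n$ is even, then $\cT_n(j,k)=\cT_{n+1}(j,k)$ and $\cO_n(j,k)=\cO_{n+1}(j,k)$.
\end{proposition}

\begin{proof}
The second claim holds because these faces are not renewed. For the first one, let $F_n$ be $\cT_n$ or $\cO_n$, and let $c_E,c_N,c_W,c_S$ be its values at the outer vertices. Put $F(j,k,n):=F_n(j,k)$ on $\Lambda$ and $F:=0$ elsewhere, so that $F$ vanishes for $n\le1$.

We compute $\square F(j,k,n)$. All its terms vanish unless $j+k+n$ is even and $|j|+|k|\le n$. If $|j|+|k|<n$, then the face $(j,k)$ is renewed in the passage from $F_{n-1}$ to $F_n$ and stays put in the next passage, so $\square F=0$ by~\eqref{eq:vieta}. If $|j|+|k|=n$, then the midpoint rule gives $\square F=0$, except at the points $(n,0)$, $(0,n)$, $(-n,0)$, $(0,-n)$, where $\square F$ equals $\frac12c_E$, $\frac12c_N$, $\frac12c_W$, $\frac12c_S$, respectively.

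The solution generated by a unit source at $(s,0,s)$ is $f_0(j-s,k,n-s)\mathbf 1_{n>s}$. Superposition gives $F=c_Ef_E+c_Nf_N+c_Wf_W+c_Sf_S$.
\end{proof}

\subsection{The fundamental solution as a family of probability laws}
We now pass to coordinates in which the rays of~\eqref{eq:fE} are coordinate lines. For $(j,k,n)\in\Lambda$ put
\begin{equation}\label{eq:ab}
a:=\tfrac12(n-1-j-k),\qquad b:=\tfrac12(n-1-j+k),\qquad \ell:=n-1.
\end{equation}
This identifies $\Lambda$ with the set of integer triples satisfying $0\le a,b\le\ell$. Write $g_{a,b}(\ell):=f_0(j,k,n)$, and $g_{a,b}(\ell):=0$ for all other triples. The equation $\square f_0=0$ becomes
\[
g_{a,b}(\ell)+g_{a-1,b-1}(\ell-2)\ =\ \tfrac12\big(g_{a,b}+g_{a-1,b}+g_{a,b-1}+g_{a-1,b-1}\big)(\ell-1),\qquad \ell\ge1,
\]
with $g_{0,0}(0)=1$. Equivalently,
\begin{equation}\label{eq:G}
\sum_{a,b,\ell\ge0}g_{a,b}(\ell)\,\xi^a\eta^bt^\ell\ =\ \frac1{\Delta},\qquad \Delta:=1-\tfrac t2(1+\xi)(1+\eta)+t^2\xi\eta.
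\end{equation}

\begin{proposition}\label{prop:law}
For all $a,b\ge0$ there is a random variable $L_{a,b}$ with $\Prob(L_{a,b}=\ell)=\frac12g_{a,b}(\ell)$ for each $\ell\ge0$. Its generating function is
\begin{equation}\label{eq:pgf}
\E\big[t^{L_{a,b}}\big]\ =\ \frac{w^{a+b}}{2-t}\sum_{m\ge0}\binom am\binom bm\kappa^m,\qquad\text{where}\quad w:=\frac t{2-t},\quad \kappa:=\frac{2(1-t)^2}t.
\end{equation}
\end{proposition}

\begin{proof}
We first check that $g_{a,b}(\ell)\ge0$. Let
\[
H:=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
M:=\begin{pmatrix}1&0\\0&\xi\end{pmatrix}H\begin{pmatrix}1&0\\0&\eta\end{pmatrix}H.
\]
Since $\operatorname{tr}M=\frac12(1+\xi)(1+\eta)$ and $\det M=\xi\eta$, we have $\Delta=\det(I-tM)$. Expanding in the eigenvalues of $M$ shows that the coefficient of $t^\ell$ in $1/\Delta$ is the trace of $M^{\otimes\ell}$ on the space of symmetric tensors. In the standard orthonormal basis of this space, $\operatorname{diag}(1,\xi)$ acts as $\operatorname{diag}(1,\xi,\dots,\xi^\ell)$, while $H$ acts as a real symmetric matrix $(h_{ab})_{0\le a,b\le\ell}$. The trace is $\sum_{a,b}\xi^ah_{ab}\eta^bh_{ba}$, whence $g_{a,b}(\ell)=h_{ab}^2\ge0$.

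Next, $2\Delta=(2-t)\big[(1-w\xi)(1-w\eta)-\kappa w^2\xi\eta\big]$, and so
\[
\frac1{2\Delta}\ =\ \frac1{2-t}\sum_{m\ge0}\kappa^m\,\frac{(w\xi)^m}{(1-w\xi)^{m+1}}\cdot\frac{(w\eta)^m}{(1-w\eta)^{m+1}}.
\]
Taking the coefficient of $\xi^a\eta^b$, we see that $\sum_\ell\frac12g_{a,b}(\ell)t^\ell$ is the right-hand side of~\eqref{eq:pgf}. This rational function is holomorphic for $|t|<2$ and equals $1$ at $t=1$. Thus the total mass is $1$.
\end{proof}

In the notation~\eqref{eq:ab}, the definition~\eqref{eq:fE} now reads
\begin{equation}\label{eq:cdf}
f_E(j,k,n)=\Prob(L_{a,b}<n-1),\qquad\text{while}\qquad f_0(j,k,n)=2\,\Prob(L_{a,b}=n-1).
\end{equation}

\section{The arcsine law and the limiting maximal surface}

Let $\omega:=e^{i\pi/4}$. For $(x,y)\in\D_\diamondsuit$, let $\psi_E(x,y)$ be the harmonic measure in $\D$, seen from the point $\zeta$ given by~\eqref{eq:zeta}, of the quarter-circle from $\overline\omega$ to $\omega$:
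\begin{equation}\label{eq:hm}
\psi_E\ =\ \frac1\pi\arg\frac{\omega-\zeta}{\overline\omega-\zeta}-\frac14.
\end{equation}
On $\overline\diamondsuit\smallsetminus\D_\diamondsuit$ put $\psi_E:=\mathbf 1_{x>1/2}$. Set $d:=\sqrt{\max(0,1-2x^2-2y^2)}$. In the disc we have $d=(1-|\zeta|^2)/(1+|\zeta|^2)$ and
\[
\sqrt2\,\overline\omega\,(\omega-\zeta)(\omega-\overline\zeta)\ =\ (1+|\zeta|^2)(1-2x+id).
\]
Therefore
\begin{equation}\label{eq:arg}
\pi\psi_E\ =\ \arg(1-2x+id)\ \in\ [0,\pi].
\end{equation}
This formula is valid on all of $\overline\diamondsuit\smallsetminus\{(\frac12,\pm\frac12)\}$ and shows that $\psi_E$ is continuous there.

Define $\psi_N,\psi_W,\psi_S$ by rotation, as before, and let $\diamondsuit^*$ be $\overline\diamondsuit$ without the four points $(\pm\frac12,\pm\frac12)$. Then $\psi_E+\psi_N+\psi_W+\psi_S=1$ on $\diamondsuit^*$. Indeed, the four arcs partition the circle, and outside $\D_\diamondsuit$ exactly one of $\pm x,\pm y$ exceeds $\frac12$. Following~\cite{CR}, put
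\[
z:=\psi_E+i\psi_N-\psi_W-i\psi_S,\qquad \vartheta:=\tfrac1{\sqrt2}(\psi_E-\psi_N+\psi_W-\psi_S),\qquad \cO'_n:=\omega\big(\cO_n-\tfrac{1+i}2\big).
\]
We view $\R^{2,1}$ as $\C\times\R$ with the metric $|dz|^2-d\vartheta^2$. A surface in it is \emph{space-like} if the induced metric is positive definite, and \emph{maximal} if, in addition, its mean curvature is zero.

\begin{theorem}\label{thm:main}
\textup{(i)} As $n\to\infty$, uniformly for $(j/n,k/n)$ in compact subsets of $\diamondsuit^*\supset\diamondsuit$,
\[
\cT_n(j,k)=z(j/n,k/n)+o(1),\qquad \cO'_n(j,k)=\vartheta(j/n,k/n)+o(1).
\]

\textup{(ii)} The set $\mathrm S_\diamondsuit:=(z,\vartheta)(\D_\diamondsuit)$ is a space-like maximal surface in $\R^{2,1}$, conformally parametrized by $\zeta\in\D$. It is the graph over $\diamondsuit$ of the function
\begin{equation}\label{eq:scherk}
\sigma(X+iY)\ :=\ \tfrac{\sqrt2}\pi\arcsin\big(\sin\tfrac\pi2(X+Y)\cdot\sin\tfrac\pi2(X-Y)\big).
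\end{equation}
Its boundary is the quadrilateral with consecutive vertices $(1,\frac1{\sqrt2})$, $(i,-\frac1{\sqrt2})$, $(-1,\frac1{\sqrt2})$, $(-i,-\frac1{\sqrt2})$.

\textup{(iii)} The maps $\cO'_n:\overline\diamondsuit\to\C$ converge to $\sigma$ uniformly. In particular, their graphs converge to the closure of $\mathrm S_\diamondsuit$.
\end{theorem}

The next proposition contains the two statements assumed in~\cite[Section~3]{CR}.

\begin{proposition}\label{prop:limit}
Let $(j,k,n)\in\Lambda$ vary so that $n\to\infty$ and $(j/n,k/n)\to(x,y)\ne(\frac12,\pm\frac12)$. Then $f_E(j,k,n)\to\psi_E(x,y)$. Moreover, $\max_{j,k}|f_0(j,k,n)|\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
By~\eqref{eq:ab}, we have $a/n\to\alpha:=\frac12(1-x-y)$ and $b/n\to\beta:=\frac12(1-x+y)$. Fix $\lambda\in\R$ and take $t=e^{i\lambda/n}$ in~\eqref{eq:pgf}. Then
\[
w=1+2i\lambda/n+O(n^{-2}),\qquad \kappa=-8\sin^2(\lambda/2n).
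\]
Since $a,b\le n$, the $m$-th term of the sum is at most $(2\lambda^2)^m/m!^2$ in absolute value. By dominated convergence,
\[
\E\big[e^{i\lambda L_{a,b}/n}\big]\ \to\ e^{2i\lambda(\alpha+\beta)}\sum_{m\ge0}\frac{(-2\alpha\beta\lambda^2)^m}{m!^2}.
\]
If $\Theta$ is uniform on $[0,\pi]$, then $\E[\cos^{2m}\Theta]=4^{-m}\binom{2m}m$ and the odd moments vanish. So the last sum equals $\E[e^{i\lambda R\cos\Theta}]$ with $R:=\sqrt{8\alpha\beta}$. L\'evy's continuity theorem now shows that $L_{a,b}/n$ converges in law to
\[
L:=2-2x+R\cos\Theta,\qquad\text{where}\quad R^2=(1-2x)^2+(1-2x^2-2y^2).
\]
An atom of $L$ at $1$ would require $R=0$ and $x=\frac12$, that is, $(x,y)=(\frac12,\pm\frac12)$. There is thus no such atom, and~\eqref{eq:cdf} gives
\[
f_E(j,k,n)\ \to\ \Prob(L<1)=\Prob(R\cos\Theta<2x-1),\qquad f_0(j,k,n)\ \to\ 0.
\]
In $\D_\diamondsuit$ we have $R=|1-2x+id|$, and the probability equals $\frac1\pi\arccos\frac{1-2x}R$, which is $\psi_E$ by~\eqref{eq:arg}. Outside $\D_\diamondsuit$ we have $R\le|1-2x|$, and the probability equals $\mathbf 1_{x>1/2}=\psi_E$.

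Finally, $f_0$ is even in $j$, so its maximum can be taken over $j\le0$. The half $\{x\le0\}$ of $\overline\diamondsuit$ is compact and avoids the points $(\frac12,\pm\frac12)$. Hence this maximum tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) As $z$ and $\vartheta$ are continuous on $\diamondsuit^*$, it is enough to prove convergence along every sequence with $n\to\infty$ and $(j/n,k/n)\to(x,y)\in\diamondsuit^*$. By Proposition~\ref{prop:wave}, we may replace $n$ with $n+1$ where necessary and assume that $(j,k,n)\in\Lambda$. Proposition~\ref{prop:limit} and its rotated versions then give $\cT_n(j,k)\to z$ and
\[
\cO_n(j,k)\ \to\ (\psi_E+\psi_W)+i(\psi_N+\psi_S)\ =\ \tfrac{1+i}2+\overline\omega\,\vartheta.
\]

(ii) Regard $\psi_E,\psi_N,\psi_W,\psi_S$ as the harmonic functions $\psi_m(\zeta):=\psi_E(i^{-m}\zeta)$, $m=0,1,2,3$. From~\eqref{eq:hm} we get $\partial_\zeta\psi_0=\big(\sqrt2\pi(1-\sqrt2\zeta+\zeta^2)\big)^{-1}$, and hence
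\[
\partial_\zeta\psi_m\ =\ \frac{i^{-m}+\sqrt2\,i^{-2m}\zeta+i^{-3m}\zeta^2}{\sqrt2\,\pi\,(1+\zeta^4)}.
\]
Each of the sums $z=\sum i^m\psi_m$, $\sqrt2\,\vartheta=\sum i^{2m}\psi_m$ and $\overline z=\sum i^{3m}\psi_m$ selects one term of the numerator:
\[
(\partial_\zeta z,\ \partial_\zeta\vartheta,\ \partial_\zeta\overline z)\ =\ \varphi\cdot(1,\zeta,\zeta^2),\qquad \varphi:=\frac{2\sqrt2}{\pi(1+\zeta^4)}.
\]
Thus $dz=\varphi\,d\zeta+\overline{\zeta^2\varphi\,d\zeta}$ and $d\vartheta=\zeta\varphi\,d\zeta+\overline{\zeta\varphi\,d\zeta}$, so that
\[
|dz|^2-d\vartheta^2\ =\ |\varphi|^2(1-|\zeta|^2)^2\,|d\zeta|^2.
\]
The map $\zeta\mapsto(z,\vartheta)$ is therefore a conformal space-like immersion. Its coordinates are harmonic, which for a conformal immersion means that the mean curvature vanishes (see e.g.~\cite{Kobayashi}).

To identify the image, put $u:=x+y$ and $v:=x-y$, so that $d^2=1-u^2-v^2$ in $\D_\diamondsuit$. By~\eqref{eq:arg}, the numbers $\pi\psi_E,\pi\psi_N,\pi\psi_S,\pi\psi_W$ are the arguments of
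\[
1-u-v+id,\qquad 1-u+v+id,\qquad 1+u-v+id,\qquad 1+u+v+id.
\]
The products of the first of these with the other three are $2(1-u)(-u+id)$, $2(1-v)(-v+id)$ and $2(-uv+id)$. Write $z=X+iY$. The quantities $X+Y$, $X-Y$ and $\sqrt2\,\vartheta$ equal $2(\psi_E+\psi_\bullet)-1$ with $\bullet=N,S,W$, respectively. Consequently,
\[
U:=\tfrac\pi2(X+Y)=\arctan\frac ud,\qquad V:=\tfrac\pi2(X-Y)=\arctan\frac vd,\qquad \frac{\pi\vartheta}{\sqrt2}=\arctan\frac{uv}d.
\]
Since $(u,v)\mapsto(u/d,v/d)$ is a diffeomorphism of the unit disc onto the plane, $z$ is a diffeomorphism of $\D_\diamondsuit$ onto $\diamondsuit=\{|U|,|V|<\frac\pi2\}$. Furthermore,
\[
\sin\frac{\pi\vartheta}{\sqrt2}\ =\ \frac{uv}{\sqrt{d^2+u^2v^2}}\ =\ \frac u{\sqrt{1-v^2}}\cdot\frac v{\sqrt{1-u^2}}\ =\ \sin U\sin V,
\]
that is, $\vartheta=\sigma(z)$. The function $\sigma$ is continuous on $\overline\diamondsuit$. It equals $\pm\frac{\sqrt2}\pi V$ on the sides $U=\pm\frac\pi2$ and $\pm\frac{\sqrt2}\pi U$ on the sides $V=\pm\frac\pi2$. This gives the stated boundary.

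(iii) By (ii), each point of $\diamondsuit$ has the form $z_0=z(x,y)$ with $(x,y)\in\D_\diamondsuit$. Choose faces with $(j/n,k/n)\to(x,y)$. Since $\cO'_n$ is $1$-Lipschitz, (i) yields
\[
|\cO'_n(z_0)-\sigma(z_0)|\ \le\ |z_0-\cT_n(j,k)|+|\cO'_n(j,k)-\vartheta(x,y)|\ \to\ 0.
\]
For $1$-Lipschitz maps, pointwise convergence on $\diamondsuit$ implies uniform convergence on $\overline\diamondsuit$. (A similar step appears in~\cite[Corollary~5.5]{BNR}.)
\end{proof}

\begin{remark}
For $R>0$, the density of $1-L$ at a point $s$ of its support is
\[
\tfrac1\pi\big((1-s)^2-2(x-s)^2-2y^2\big)^{-1/2}.
\]
This is the fundamental solution of the continuous wave equation at $(x-s,y,1-s)$. Since $L\ge0$, the function $\psi_E=\Prob(L<1)$ is the integral of this density over $0<s<1$, which is how it is first introduced in~\cite{CR}. Note also that~\eqref{eq:scherk} identifies $\mathrm S_\diamondsuit$, up to a similarity, with a piece of the known space-like Scherk surface $\sin t=\sin x\sin y$; see e.g.~\cite{AS}.
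\end{remark}

\section{Conclusion}

The convergence of $(\cT_n,\cO'_n)$ to $\mathrm S_\diamondsuit$ follows from reading the rational function~\eqref{eq:G} in two ways. Its coefficient of $t^\ell$ is a trace, which gives positivity, and its coefficient of $\xi^a\eta^b$ is a finite binomial sum, which gives the arcsine limit. The conformal coordinate of the limiting surface is the coordinate~\eqref{eq:zeta} of the dimer fluctuations. Since $f_E,f_N,f_W,f_S$ are also the edge probabilities of the Aztec diamond~\cite{BNR}, Proposition~\ref{prop:limit} gives as a by-product a short proof of the arctangent formula~\cite[Theorem~1]{CEP}, with the same range of uniformity.

\end{document}
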